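\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\pZ}{\widehat{\Z}}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\hD}{\widehat{\Delta}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\sgn}{sgn}

\title[Profinite Rigidity of Torsion-Free Lamplighter Groups]{An Elementary Proof of the Profinite Rigidity of Torsion-Free Lamplighter Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of the theorem of Nikolov and Wykowski that, for every $n \geq 1$, a finitely generated residually finite group with the same finite quotients as $\Z^n \wr \Z$ is isomorphic to $\Z^n \wr \Z$. Such a group is shown to be abelian-by-cyclic by examining its maps onto the symmetric group $S_3$. The abelian kernel is then shown to be a free module by means of the Euclidean algorithm.
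\end{abstract}

\maketitle

\section{Introduction}

The subject of \emph{profinite rigidity} asks which infinite groups can be recovered from their finite quotients. For a group $\Gamma$, let $\mathcal{C}(\Gamma)$ be the set of its finite quotients up to isomorphism. A finitely generated residually finite group $\Gamma$ is called \emph{profinitely rigid in the absolute sense} if every finitely generated residually finite group $\Delta$ with $\mathcal{C}(\Delta) = \mathcal{C}(\Gamma)$ is isomorphic to $\Gamma$. By \cite{DFPR82}, the condition $\mathcal{C}(\Delta) = \mathcal{C}(\Gamma)$ holds exactly when the profinite completions $\hD$ and $\hG$ are isomorphic as topological groups.

Both behaviours occur among metabelian groups. Pickel \cite{Pic74} found infinitely many pairwise non-isomorphic examples sharing their finite quotients. On the other hand, rigidity was proved by Blachar \cite{Bla24} for the groups $\F_p^n \wr \Z$, and by Wykowski for solvable Baumslag--Solitar groups \cite{Wyk25a} and free metabelian groups \cite{Wyk25b}. This article concerns the \emph{torsion-free lamplighter groups}
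\begin{equation}\label{Eq::Lamplighter}
\Gamma_n = \Z^n \wr \Z = M \rtimes \langle t \rangle,
\end{equation}
where $M = \Lambda^n$ is the free module of rank $n$ over $\Lambda = \Z[x^{\pm 1}]$ and $t$ acts as multiplication by $x$. We give a new proof of the following theorem of Nikolov and Wykowski \cite{NW25}.

\begin{theoremA}
For every integer $n \geq 1$, the group $\Gamma_n = \Z^n \wr \Z$ is profinitely rigid in the absolute sense.
\end{theoremA}

As in \cite{NW25}, the plan is to write a group $\Delta$ with $\hD \cong \hG_n$ as $N \rtimes \Z$ with $N$ abelian, and then to prove that $N$ is a free $\Lambda$-module. In that paper, $N$ is assembled from the nilpotent quotients of $\Delta$, using a theorem of Nikolov and Segal \cite{NS07} and the congruence subgroup property of unitriangular groups. A further argument shows that $N$ is abelian, and its freeness is deduced from the profinite rigidity theory for modules \cite{Wyk25a} and the Quillen--Suslin theorem for Laurent polynomial rings \cite{Sus77,Swa78}. None of these results is needed here. Apart from basic properties of profinite completions, recalled in Section~\ref{Sec::Prelims}, we use only textbook commutative algebra.

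Our argument runs as follows. We define $N$ at the outset as $\Delta \cap \overline{M}$, so that it is abelian for free, and $\Delta/N$ is a finitely generated subgroup of $\pZ$. In Section~\ref{Sec::Dihedral} we show that each epimorphism $\Delta/N \to \{\pm 1\}$ is the sign of an epimorphism $\Delta \to S_3$. Only one such sign is available in $\Gamma_n$, which forces $\Delta/N \cong \Z$. In Section~\ref{Sec::Free} we recognise free $\Lambda$-modules from the abelian groups $N/(x^m-1)N$. In Section~\ref{Sec::Final} we read these groups off from the abelianisations of finite-index subgroups, and Theorem~A follows.

Several ingredients have precedents. Lemma~\ref{Lem::Faithful} extends a calculation in finite wreath products from \cite[Lemma 4.3]{NW25}, and the link between modules and $S_3$-quotients in Lemma~\ref{Lem::Sign} is the one behind Fox's $3$-colourings of knots. Lemma~\ref{Lem::ModP} is a variant of a dimension count in \cite{Bla24}. The end of Section~\ref{Sec::Free} is Seshadri's argument \cite{Ses58} for the freeness of projective modules, which we adapt and give in full. Comparing the homology of finite cyclic covers is a standard technique, used for instance in \cite{Uek17}.

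\section{Preliminary Results}\label{Sec::Prelims}

This section lists the standard facts on which the proof relies. Our convention for commutators is $[g,h] = ghg^{-1}h^{-1}$, and abelian normal subgroups are written additively when regarded as modules.

\subsection{Profinite Completions}
Let $\Delta$ be a finitely generated residually finite group, viewed as a dense subgroup of $\hD$. For the first three facts below, see \cite[Section 3.2]{RZ10}. The fourth holds because a finitely generated abelian group is determined by its finite quotients.
\begin{enumerate}
\item[(P1)] Every homomorphism from $\Delta$ to a finite group extends uniquely to a continuous homomorphism on $\hD$.
\item[(P2)] If $K \trianglelefteq \Delta$, then the natural map $\hD \to \widehat{\Delta/K}$ is surjective and its kernel is the closure $\overline{K}$.
\item[(P3)] If $U \leq \hD$ is open, then $U \cap \Delta$ has finite index in $\Delta$ and its profinite completion is $U$.
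\item[(P4)] Finitely generated groups with isomorphic profinite completions have isomorphic abelianisations.
\end{enumerate}

\subsection{Finitely Generated Modules}
The ring $\Lambda = \Z[x^{\pm 1}]$ is Noetherian. For a field $k$, the ring $k[x^{\pm 1}]$ is a Euclidean domain, so each finitely generated module over it is the direct sum of a free module and a module of finite dimension over $k$. We shall also use Nakayama's lemma in the following form.

\begin{lemma}[Corollary 2.5 in \cite{AM69}]\label{Lem::Nakayama}
Let $R$ be a commutative ring, $\fm$ an ideal of $R$ and $N$ a finitely generated $R$-module. If $\fm N = N$, then $fN = 0$ for some $f \in 1 + \fm$.
\end{lemma}

\section{Dihedral Quotients}\label{Sec::Dihedral}

Fix $n \geq 1$, write $\Gamma = \Gamma_n$, and let $\Delta$ be a finitely generated residually finite group with $\hD \cong \hG$. We identify the two completions with a single profinite group $G$, which then contains both $\Gamma$ and $\Delta$ as dense subgroups. By (P2), the projection $\Gamma \to \Z$ that kills $M$ and sends $t$ to $1$ extends to a continuous epimorphism
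\[
\chi \colon G \to \pZ
\]
whose kernel $\overline{M}$ is abelian. Put
\[
N = \Delta \cap \overline{M} \qquad \text{and} \qquad A = \chi(\Delta) \cong \Delta/N.
\]
Our aim in this section is the following result.

\begin{proposition}\label{Prop::Cyclic}
The group $A$ is infinite cyclic.
\end{proposition}

Being a finitely generated dense subgroup of the torsion-free abelian group $\pZ$, the group $A$ is isomorphic to $\Z^r$ for some $r \geq 1$. Conjugation makes the abelian group $N$ a module over the group ring $\Z[A]$, whose standard basis we denote by $\{[a] : a \in A\}$. Since $\Delta$ is finitely generated and $A$ is finitely presented, $N$ is the normal closure of a finite set. In other words, $N$ is a finitely generated $\Z[A]$-module.

\begin{lemma}\label{Lem::Faithful}
No non-zero element of $\Z[A]$ annihilates $N$.
\end{lemma}

\begin{proof}
Let $f = \sum_{a \in S} c_a [a]$, where $S \subset A$ is finite and non-empty and all $c_a$ are non-zero. Choose an integer $m$, larger than $|S|$ and than every $|c_a|$, such that the elements of $S$ are distinct in $\pZ/m\pZ = \Z/m$. Projecting $M$ to its first coordinate and reducing, we obtain from (P1) a continuous epimorphism
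\[
\pi \colon G \to R \rtimes \Z/m, \qquad R = (\Z/m)[x]/(x^m-1),
\]
whose second component is $\chi$ modulo $m$. Thus $\pi(N) \leq R$, and $\pi(fv) = \bar f \, \pi(v)$ for all $v \in N$, where $\bar f = \sum_{a \in S} c_a x^a \in R$.

The restriction of $\pi$ to the dense subgroup $\Delta$ is surjective, and $N \geq [\Delta,\Delta]$. Hence $\pi(N)$ contains the commutator $x - 1 \in R$ of $\pi(t)$ and $1 \in R$. If $fN = 0$, then $(x-1)\bar f = 0$, which says that all $m$ coefficients of $\bar f$ are equal. But exactly $|S|$ of them are non-zero, and $0 < |S| < m$.
\end{proof}

\begin{lemma}\label{Lem::Sign}
For each epimorphism $\psi \colon A \to \{\pm 1\}$ there is an epimorphism $\rho \colon \Delta \to S_3$ such that $\sgn \rho(h) = \psi(\chi(h))$ for all $h \in \Delta$.
\end{lemma}

\begin{proof}
Extend $\psi$ to a ring homomorphism $\Z[A] \to \F_3$ and let $\fm$ be its kernel. As $0 \notin 1 + \fm$, Lemmas~\ref{Lem::Nakayama} and~\ref{Lem::Faithful} give $\fm N \neq N$. So $N/\fm N$ is a non-zero $\F_3$-vector space on which each $a \in A$ acts as the scalar $\psi(a)$. The preimage $K \leq N$ of any hyperplane is therefore normal in $\Delta$, and we obtain an extension
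\[
1 \to C \to E \to A \to 1, \qquad C = N/K \cong \F_3, \quad E = \Delta/K.
\]
Regard $\psi$ as a homomorphism on $E$, and choose $g \in E$ with $\psi(g) = -1$. Since $A$ is abelian, conjugation by $E$ permutes the three elements of the coset $Cg$. This defines $\rho \colon \Delta \to E \to S_3$.

For $h \in E$ and $c \in C$ we have $h(cg)h^{-1} = (hch^{-1})[h,g]\,g$. Identifying $cg$ with $c \in \F_3$, we see that $h$ acts as the affine map
\[
c \mapsto \psi(h)\,c + [h,g].
\]
This is a translation if $\psi(h) = 1$ and a transposition if $\psi(h) = -1$, so its sign is $\psi(h)$. In particular $g$ acts as a transposition. A non-zero $h \in C$ acts as translation by $[h,g] = 2h \neq 0$, which is a $3$-cycle. Hence $\rho$ is surjective.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop::Cyclic}]
Let $\psi \colon A \to \{\pm 1\}$ be an epimorphism. Take $\rho$ as in Lemma~\ref{Lem::Sign} and extend it to $G$ by (P1). Then $\rho(\overline{M})$ is an abelian normal subgroup of $S_3$, so it consists of even permutations. Thus $\sgn \circ \rho$ factors through $\chi$, and $\psi$ is the restriction of a continuous epimorphism $\pZ \to \{\pm 1\}$. There is only one of these, whereas $A \cong \Z^r$ has $2^r - 1$ epimorphisms onto $\{\pm 1\}$. We conclude that $r = 1$.
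\end{proof}

\section{Recognising Free Modules}\label{Sec::Free}

This section is independent of the previous one and establishes a criterion for freeness over $\Lambda = \Z[x^{\pm 1}]$.

\begin{proposition}\label{Prop::Free}
Let $N$ be a finitely generated $\Lambda$-module such that
\begin{enumerate}
\item[(a)] $N/(x^m-1)N \cong \Z^{mn}$ as abelian groups for every $m \geq 1$, and
\item[(b)] $\bigcap_{m \geq 1} (x^m-1)N = 0$.
\end{enumerate}
Then $N \cong \Lambda^n$.
\end{proposition}

Let $N$ be such a module. By (a) and (b), its additive group embeds in a direct product of copies of $\Z$. In particular, $N$ has no $\Z$-torsion. We first show that neither $N/pN$ nor $N$ has torsion as a module.

\begin{lemma}\label{Lem::ModP}
Let $p$ be a prime, $f \in \Lambda \setminus p\Lambda$ and $v \in N$. If $fv \in pN$, then $v \in pN$.
\end{lemma}

\begin{proof}
Write $N/pN \cong \F_p[x^{\pm 1}]^s \oplus T$ with $T$ finite. There are infinitely many $m$ for which $x^m$ acts trivially on $T$. For each of them, computing the dimension of $N/(p, x^m-1)N$ from this decomposition and from (a) gives
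\[
ms + \dim_{\F_p} T = mn.
\]
Hence $s = n$ and $T = 0$. So $N/pN$ is free over the domain $\F_p[x^{\pm 1}]$, and the lemma follows.
\end{proof}

\begin{lemma}\label{Lem::TorsionFree}
The $\Lambda$-module $N$ is torsion-free.
\end{lemma}

\begin{proof}
Let $T$ be the torsion submodule, and let $v \in T$, say $fv = 0$ with $0 \neq f \in \Lambda$. As $N$ has no $\Z$-torsion, we may divide $f$ by a power of $2$ and assume that $f \notin 2\Lambda$. Lemma~\ref{Lem::ModP} gives $v = 2w$ with $w \in N$, and $w \in T$ because $2fw = 0$. Thus $T = 2T$. The only subgroup of a product of copies of $\Z$ with this property is zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop::Free}]
By Lemma~\ref{Lem::TorsionFree}, the finitely generated $\Q[x^{\pm 1}]$-module $N \otimes_\Z \Q$ is torsion-free, hence free. After clearing denominators, a basis of it lies in $N$ and spans a free $\Lambda$-submodule $F \leq N$ such that $N/F$ is a torsion abelian group. As $N$ is Noetherian, we may choose $F$ maximal among free submodules with this property. Let $e_1, \ldots, e_k$ be a basis of $F$.

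Suppose that $F \neq N$. Then there are a prime $p$ and an element $v \in N \setminus F$ with $pv \in F$, say
\[
pv = f_1e_1 + \cdots + f_ke_k.
\]
The $f_i$ do not all lie in $p\Lambda$, since $v \notin F$ and $N$ has no $\Z$-torsion. For $i \neq j$ and $h \in \Lambda$, replacing the basis vector $e_j$ by $e_j + he_i$ replaces $f_i$ by $f_i - hf_j$ and leaves the other coefficients unchanged. These changes of basis allow us to run the Euclidean algorithm on the images of $f_1, \ldots, f_k$ in $\Lambda/p\Lambda = \F_p[x^{\pm 1}]$. After reordering, we may therefore assume that
\[
f_1 \notin p\Lambda \qquad \text{and} \qquad f_2, \ldots, f_k \in p\Lambda.
\]
Now $f_1e_1 \in pN$, so Lemma~\ref{Lem::ModP} gives $e_1 = pe$ for some $e \in N$. The elements $e, e_2, \ldots, e_k$ are linearly independent over $\Lambda$, and $e \notin F$ because $e_1 \notin pF$. They thus span a free submodule strictly containing $F$, contrary to maximality.

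Hence $N = F$ is free, and its rank is $n$ by the case $m = 1$ of (a).
\end{proof}

\section{The Proof of Theorem A}\label{Sec::Final}

It remains to check that the kernel found in Section~\ref{Sec::Dihedral} satisfies the criterion of Section~\ref{Sec::Free}.

\begin{theoremA}
For every integer $n \geq 1$, the group $\Gamma_n = \Z^n \wr \Z$ is profinitely rigid in the absolute sense.
\end{theoremA}

\begin{proof}
Let $\Delta$ be a finitely generated residually finite group with the same finite quotients as $\Gamma = \Gamma_n$. Then $\hD \cong \hG$, and we use the notation of Section~\ref{Sec::Dihedral}. By Proposition~\ref{Prop::Cyclic}, we have $\Delta = N \rtimes \langle \zeta \rangle$, where $\chi(\zeta)$ generates the infinite cyclic group $A$. Letting $x$ act as conjugation by $\zeta$ makes $N$ a finitely generated $\Lambda$-module. We verify the hypotheses of Proposition~\ref{Prop::Free}.

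For (a), fix $m \geq 1$ and consider the open subgroup $U = \chi^{-1}(m\pZ)$ of $G$. Since $A$ is dense in $\pZ$, the element $\chi(\zeta)$ has order exactly $m$ in $\pZ/m\pZ$. Therefore
\[
U \cap \Delta = N \rtimes \langle \zeta^m \rangle \qquad \text{and} \qquad U \cap \Gamma = M \rtimes \langle t^m \rangle.
\]
By (P3), both groups are finitely generated with profinite completion $U$. By (P4), their abelianisations are isomorphic, that is,
\[
N/(x^m-1)N \oplus \Z \;\cong\; M/(x^m-1)M \oplus \Z \;\cong\; \Z^{mn+1}.
\]
Hence $N/(x^m-1)N \cong \Z^{mn}$.

For (b), let $0 \neq v \in N$. Choose a finite quotient of $\Delta$ in which $v$ survives, and let $m$ be the order of the image of $\zeta$. The subgroup $(x^m-1)N = [\zeta^m, N]$ dies in this quotient, so it does not contain $v$.

Proposition~\ref{Prop::Free} now gives $N \cong \Lambda^n = M$ as $\Lambda$-modules. In view of \eqref{Eq::Lamplighter}, it follows that $\Delta = N \rtimes \langle \zeta \rangle \cong M \rtimes \langle t \rangle = \Gamma$.
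\end{proof}

\end{document}
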